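# Run-and-Tumble Antithetic Feedback ensures multivariable perfect adaptation in unknown noisy biomolecular networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A cell must hold many quantities at their set-points at once, using actuators whose effects are noisy, coupled, and liable to change sign. Antithetic integral feedback regulates the mean of one species, but it must be wired with the correct sign, and its multi-output versions have no general stability guarantee. Here we construct a reaction network that regulates any number of outputs without knowing how the actuators affect them. It combines one antithetic pair per output with a selector that keeps its actuator setting while the integrated errors shrink and draws a new one at random when they do not. We prove that the closed loop is ergodic and that all outputs adapt perfectly, for every stable network, linear or not, whose steady-state responses surround the set-point. The same controller serves all such networks, and its gains are arbitrary. For unimolecular networks the condition is necessary for any controller, up to boundary cases. As an application, a single actuator robustly fixes both the mean and the variance of a protein. We also show that no smooth deterministic controller has the corresponding global stability property.

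---

Robust perfect adaptation is the ability to return an output exactly to its set-point after a persistent change in the system. Briat, Gupta and Khammash [1] showed that two mutually annihilating species achieve this for the mean copy number of a species in a stochastic network. Their antithetic motif was later implemented in cells and shown, under natural hypotheses, to be a necessary part of such controllers [2, 3]. They also stated a wider aim: a regulation theory for general stochastic networks whose models are poorly known.

The obstacle to that aim is stability. An antithetic pair enforces its set-point whenever the closed loop is ergodic, and the structural results [2, 3] assume ergodicity. The published guarantees that we know of concern one output, a known sign of actuation, and unimolecular or special bimolecular networks [1, 4, 5]. Recent deterministic results likewise treat one loop around a positive linear plant [6, 7]. With several outputs, one must also decide which integrator drives which actuator, and in which direction. Classical design takes this information from the steady-state gain matrix [8], which is rarely known in a cell. The same issue arises when one regulates noise as well as the mean, for instance with a second antithetic loop that senses dimerization [9].

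Here we remove the need for this information. In our controller the integrators do not act on the network. They supply an error vector, and a few further reactions search for an actuator setting that shortens it. The search becomes more patient as the error grows, so it eventually accommodates any response time and any positive margin.

The ingredients have a history. Random re-selection after failure is Ashby's ultrastability [10] and the run-and-tumble strategy of bacteria [11]. Steering a cumulative error vector by choosing an action that points inward is Blackwell's principle [12]. Randomized choices and slowly varying functions of queue lengths are used to stabilize queueing networks [13, 14]. Deterministic adaptive control handles unknown signs through gains or switching laws that eventually settle [15–17]. Our contribution is a time-homogeneous chemical controller, together with a proof that it makes an unknown nonlinear stochastic network ergodic and regulates all of its outputs exactly.

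## Results

We first specify the networks, the objectives and the controller, and then state the guarantees. All proofs are in the Supplementary Material.

### The Open-Loop Network

The network has $d$ species, a state space $\mathcal S\subseteq\mathbb N_0^d$, and finitely many reactions with stoichiometric vectors $\zeta_k$. Its propensities $\lambda_k(x,a)$ depend on a *mode* $a$ in a finite set $\mathcal A$. A mode is a setting of the actuators, such as a list of the promoters that are switched on. In mode $a$ the generator is
$$L^af(x)=\sum_k\lambda_k(x,a)\,[f(x+\zeta_k)-f(x)].$$

The *outputs* are functions $y_1,\dots,y_p\ge0$ on $\mathcal S$. The basic example is a copy number $y_i(x)=x_{\ell_i}$. Products such as $x_\ell(x_\ell-1)$ give access to higher moments.

We call the network **stable** if the following two conditions hold.

**(A1)** The propensities and outputs are polynomially bounded. There is a polynomially bounded function $W(x)\ge1+|x|$ such that, for each integer $j\ge1$ and some $b_j,c_j>0$,
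$$L^aW^j\le b_j-c_jW^j\qquad\text{for all }a\in\mathcal A.$$

**(A2)** For each $a$, some state can be reached from every state while the mode is held at $a$.

These are standard open-loop conditions. For example, let $W=1+\langle\omega,x\rangle$ with all $\omega_i\ge1$, and suppose that
$$L^aW\le b-cW,\qquad \sum_k\lambda_k(x,a)\langle\omega,\zeta_k\rangle^2\le KW.\tag{1}$$
Taylor's formula then gives the inequalities in (A1), as in [18]. They persist if one adds any reactions that do not increase $W$. Nothing is assumed about monotonicity or mixing times, and the deterministic model may oscillate or be multistable.

In each mode a stable network has a unique stationary distribution $\pi_a$. We call $\bar y(a)=\mathbb E_{\pi_a}[y(X)]\in\mathbb R^p$ its *steady-state response*.

### The Control Objectives

We use the objectives of [1], for all outputs simultaneously.

**Objectives.** *Given a set-point $r\in(0,\infty)^p$, the following should hold from every initial state.*

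1. *The closed-loop distribution converges in total variation to a unique stationary distribution.*
2. *All moments of $X(t)$ are bounded in time and converge to their stationary values.*
3. *$\mathbb E[y_i(X(t))]\to r_i$ for $i=1,\dots,p$.*

### The Controller Reactions

The controller has four modules. A label on an arrow is a rate coefficient, to be multiplied by the usual mass-action factor of the reactants. The index $i$ runs over the outputs.

**Integrators.** These are the antithetic pairs of [1], with $r_i=\mu_i/\theta_i$:
$$\emptyset\xrightarrow{\mu_i}Z_i^+,\qquad \emptyset\xrightarrow{\theta_iy_i(X)}Z_i^-,\qquad Z_i^++Z_i^-\xrightarrow{\eta}\emptyset .$$

**Monitor.** It produces *credits* $C$ and *debits* $B$:
$$Z_i^+\xrightarrow{\kappa\mu_i}Z_i^++B,\qquad Z_i^+\xrightarrow{\kappa\theta_iy_i(X)}Z_i^++C,$$
$$Z_i^-\xrightarrow{\kappa\mu_i}Z_i^-+C,\qquad Z_i^-\xrightarrow{\kappa\theta_iy_i(X)}Z_i^-+B,\tag{2}$$
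$$B+C\xrightarrow{k_1}\emptyset,\qquad B\xrightarrow{k_2}\emptyset .$$

**Timer.**
$$Z_i^\pm\xrightarrow{k_3}Z_i^\pm+M,\qquad C\xrightarrow{k_3}C+M,\qquad 2M\xrightarrow{k_4}M,\qquad M\xrightarrow{k_5}B .$$

**Selector.** A single molecule, such as a promoter, has forms $G_a$ and $G_a^*$ for $a\in\mathcal A$. Either form holds the network in mode $a$, by catalyzing the corresponding actuation reactions. For all $a,a'\in\mathcal A$,
$$G_a\xrightarrow{k_6}G_a^*,\qquad G_a^*+M\xrightarrow{k_7}G_a+M,\qquad G_a^*\xrightarrow{k_8}G_{a'} .$$
We call a firing of the last reaction a *tumble*.

When the outputs are copy numbers, all of these are mass-action reactions with at most two reactants. The modules work together as follows.

1. The vector $D=Z^+-Z^-$ integrates the errors $e_i(X)=\mu_i-\theta_iy_i(X)$.
2. The reactions (2) give $C-B$ the drift $-\kappa D\cdot e$. Credit therefore accumulates while $|D|$ shrinks and is spent while $|D|$ grows. Unmatched debits decay, so past failures are forgotten.
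3. The timer $M$ is of the order of the square root of $C+\sum_i(Z_i^++Z_i^-)$. Its conversion into $B$ slowly drains the credit.
4. Tumbles occur at a rate of order $1/M$. When $|D|$ is of a large order $n$, a mode without credit is abandoned after a time of order $\sqrt n$. A mode that makes progress is kept for a time of order $n$.

### Guaranteed Properties of the Controlled Network

**Theorem 1 (General Network Case).** *Suppose that the network is stable and that*
$$r\in\operatorname{int}\operatorname{conv}\{\bar y(a):a\in\mathcal A\}.\tag{3}$$
*Then the closed loop meets all three objectives, for all positive values of $\eta,\kappa,k_1,\dots,k_8$.*

*Moreover, there is $\varepsilon>0$, depending on the network and the controller parameters, such that the conclusion still holds, with exactly the same set-points, when each of the $4p$ rate constants in (2) is multiplied by its own factor in $[1-\varepsilon,1+\varepsilon]$.*

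The controller does not use the vectors $\bar y(a)$. They appear only in the hypothesis. The next two results show how close (3) is to being necessary.

Consider a mass-action network whose reactions have order at most one. Let $q$ inputs $u_j\in[0,\bar u_j]$ set the birth rates of chosen species, and let the outputs $y=Hx$ be copy numbers. The means satisfy
$$\frac{d}{dt}\mathbb E[X]=F\,\mathbb E[X]+f_0+P\,\mathbb E[u]$$
for some matrices $F,P$ and some vector $f_0$.

**Theorem 2 (Unimolecular Network Case).** *Suppose that $F$ is Hurwitz, and let*
$$\mathcal R=\{-HF^{-1}(f_0+Pu):0\le u_j\le\bar u_j\}.$$
*If $r\in\operatorname{int}\mathcal R$, the controller with the $2^q$ on/off modes meets the objectives. If $r\notin\mathcal R$, no controller using these inputs can achieve $\mathbb E[y(X(t))]\to r$.*

For nonlinear networks, feedback can reach set-points that mixtures of constant inputs cannot. A mode may itself be a feedback law, however, since $\lambda_k(x,a)$ can depend on $x$ in any way.

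**Theorem 3 (Reachable Set-Points Can Be Reached Robustly).** *Let the propensities be affine in an input $u$ that ranges over a compact convex set. Suppose that (A1) holds uniformly in $u$ and that (A2) holds under every feedback law $x\mapsto u(x)$. Let $\mathcal R$ be the set of vectors $\mathbb E[y(X)]$ attained in a stationary regime by arbitrary causal controllers, including those that know the model and observe the full state.*

*If $r\in\operatorname{int}\mathcal R$, there are $p+1$ feedback laws which, used as modes, satisfy the hypotheses of Theorem 1.*

The laws in Theorem 3 depend on a nominal model and need not be of mass-action form. The theorem says that, in the interior of $\mathcal R$, whatever can be achieved by tuning can also be achieved with perfect adaptation.

**Robustness.** The set-points are unchanged by any perturbation that preserves stability and (3). The perturbation may alter the topology, reverse the effect of an actuator, or exchange the roles of two actuators. In a continuously parametrized family of stable networks satisfying (A1) uniformly, condition (3) is open.

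**No pairing of inputs with outputs.** The controller needs no gain matrix and no diagonal dominance. For nonlinear responses, the number of outputs may even exceed the number of actuators.

**Innocuousness.** As in [1], the gains can be chosen freely. The only relation between rate constants is the one in (2). It need hold only approximately, and it does not enter the set-points.

**Single-cell tracking.** By the ergodic theorem, the time average of each output along a single trajectory converges almost surely to its set-point.

### Application to Gene Expression: Perfect Adaptation of Mean and Variance

Consider the network
$$\emptyset\xrightarrow{u}X_1,\qquad X_1\xrightarrow{\gamma_1}\emptyset,\qquad X_1\xrightarrow{k_p}X_1+X_2,\qquad X_2\xrightarrow{\gamma_2}\emptyset .$$
The original motif has been observed to raise the protein variance of this network above its open-loop value [1, 19, 20]. Theorem 1 lets us make the variance a set-point.

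Take as modes the transcription rates $0=u_0<u_1<\dots<u_s$, and put
$$m_j=\frac{u_jk_p}{\gamma_1\gamma_2},\qquad \beta=\frac{k_p}{\gamma_1+\gamma_2}.$$
In open loop, a mean $m$ comes with the variance $(1+\beta)m$. Choose the outputs $x_2$ and $x_2(x_2-1)$, with set-points $m$ and $\sigma^2+m^2-m$.

**Proposition 4.** *Suppose that, for some $j$, we have $m_j\le m\le m_{j+1}$ and*
$$(m-m_j)(m_{j+1}-m)<\sigma^2-(1+\beta)m<m(m_s-m).$$
*Then the closed loop is ergodic, $\mathbb E[X_2(t)]\to m$ and $\operatorname{Var}X_2(t)\to\sigma^2$.*

Both limits stay fixed when $k_p,\gamma_1,\gamma_2$ change within this range, although there is only one actuator. With closely spaced transcription rates, the variance can be set arbitrarily close to its open-loop value.

### The Role of Noise: Stochastic vs. Deterministic Control

Consider two networks in which the same actuator has opposite effects:
$$\dot x_1=u-x_1,\qquad
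\dot x_2=\begin{cases}rx_1-\gamma x_2&(\mathcal N_+),\\ 2r-x_1x_2-\gamma x_2&(\mathcal N_-).\end{cases}$$
A smooth deterministic controller has the form $\dot z=f(z,x_2)$, $u=g(z,x_2)$, where $f$ and $g$ are $C^1$ and $z$ ranges over an open subset of a Euclidean space.

**Proposition 5.** *No smooth deterministic controller has both of the following properties for both $\mathcal N_+$ and $\mathcal N_-$.*

1. *At $\gamma=1$ the closed loop has a globally attracting equilibrium with a Hurwitz Jacobian.*
2. *This equilibrium and its continuation to nearby $\gamma$ satisfy $x_2=r$.*

*In contrast, for all large $\bar u$, our controller with modes $u\in\{0,\bar u\}$ meets the objectives for the stochastic versions of both networks, for all $\gamma$ near $1$.*

Nussbaum's controllers [15] are consistent with this obstruction, since they give convergence without an asymptotically stable equilibrium of the whole loop. In the stochastic setting the globally attracting object is a probability distribution, and it can shift its weight between modes as the network changes.

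## Discussion

An integrator has two tasks: to certify that the average error vanishes, and to push the system in the right direction. The antithetic pair performs the first task for any network, while the second has required prior knowledge. Theorem 1 shows that a chemical search can take over the second task, for any number of outputs, under only open-loop stability and a reachability condition.

This generality has costs. The controller regulates averages by switching, and it may add substantial variance unless the variance is among the regulated outputs. We give no bound on the adaptation time, which may be long when $r$ is near the boundary in (3). As in [1], dilution of the integrator species would destroy exact adaptation. We have not treated set-points on the boundary or unbounded sets of modes. It would be interesting to know how few species suffice for a controller with the same guarantees.

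## Supplementary Material

### S1. Notation and basic identities

Write $\xi$ for the closed-loop state and $\mathcal L$ for its generator. Let $I=1$ if the selector is in a starred form, and $I=0$ otherwise. Put
$$N=\sum_i(Z_i^++Z_i^-),\qquad Y_i=\min(Z_i^+,Z_i^-),\qquad S=C-B,\qquad w=1+\sum_iy_i .$$
We allow the mismatch in Theorem 1 throughout, with $\varepsilon\le1/2$.

On functions of $x$, the generator $\mathcal L$ acts as $L^a$ for the current mode $a$. Hence (A1) shows that $X$ does not explode and that
$$\mathbb E[W^j(X(t))]\le e^{-c_jt}W^j(X(0))+b_j/c_j .\tag{4}$$
On a bounded time interval there are then finitely many births of $Z_i^\pm$, hence of $C$, of $M$ and of $B$. It follows that the closed loop does not explode.

By (A1), (A2) and the exponential ergodicity theorem [21, Theorem 6.1], the following holds in each fixed mode. For each $j$ there are $K,c>0$ such that
$$|\mathbb E^a_xf(X(t))-\mathbb E_{\pi_a}f|\le KW^j(x)e^{-ct}\qquad\text{whenever }|f|\le W^j.$$
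Put $v_a=\mathbb E_{\pi_a}e$. The function $\chi_a(x)=\int_0^\infty(\mathbb E_x^ae(X(t))-v_a)\,dt$ is therefore polynomially bounded and satisfies
$$L^a\chi_a=v_a-e.\tag{5}$$
By (A1), a suitable multiple $Q$ of a power of $W$ satisfies
$$L^aQ\le K-w\qquad\text{for all }a.\tag{6}$$
By (3), the origin is interior to the convex hull of the $v_a$. So there is $\nu>0$ such that
$$\min_a z\cdot v_a\le-\nu|z|\qquad\text{for all }z\in\mathbb R^p.\tag{7}$$

Finally, put $\Phi=\frac\kappa2|D|^2+S$. Direct computation gives
$$\mathcal LS=-\kappa D\cdot e+R+k_2B-k_5M,\qquad |R|\le K\varepsilon Nw,\tag{8}$$
$$\mathcal L\Phi=\frac\kappa2\sum_i(\mu_i+\theta_iy_i)+R+k_2B-k_5M.\tag{9}$$
The term $R$ comes from the mismatch. The term $D\cdot e$, whose sign is unknown, has cancelled in (9). Our task is to show that the gain from $M$ outweighs the loss from $B$.

### S2. The drift estimate

The following functions of $x$ are polynomially bounded: $w$, $Q$, $|\chi_a|$, and the sums $\sum_k\lambda_k(x,a)|f(x+\zeta_k)-f(x)|^2$ for $f=Q$ and $f=\chi_a$. Fix an integer $J$ so large that, for large $n$,
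$$\text{all these functions are at most }n^{1/20}\text{ on }\{W^J\le n^3\}.\tag{10}$$
Define
$$U=\frac\kappa2|D|^2+C,\qquad \Theta=W^J+\sum_iY_i^2+B^{5/3}+M^{9/5},\qquad V=1+U+\Theta .$$
The sublevel sets of $V$ are finite.

**Proposition 6.** *There are $h,\varepsilon,c_*\in(0,1)$ and $n_0$ with the following property. From every initial state with $n:=\sqrt{V(\xi(0))}\ge n_0$, there is a stopping time $\tau\le hn$ such that*
$$\mathbb E[V(\xi(\tau))]\le(1-c_*)n^2.$$

Throughout the proof, $K$, $c$ and the indexed constants are positive and independent of $n$, $h$, $\varepsilon$ and the initial state. We take $h$ small, then $\varepsilon$ small, then $n$ large. The notation $o(\cdot)$ refers to $n\to\infty$ with $h$ fixed.

Initially,
$$N\le Kn,\qquad C\le n^2,\qquad B\le n^{6/5},\qquad M\le n^{10/9},\qquad W^J\le n^2 .$$
Put
$$T=hn,\qquad t_0=n^{1/3},\qquad \rho_-=n+S_+,\qquad\rho_+=n^{6/5}+S_+,$$
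where $S_+=\max(S,0)$.

#### Step 1. A stopping time

The constants $K_1,\dots,K_4,c_0$ below are fixed in Step 2. We distinguish three kinds of initial state:

- *relaxing*, if $U(0)<n^2/2$;
- *credit-rich*, if $U(0)\ge n^2/2$ and $S(0)\ge4K_2hn^2$;
- *credit-poor*, otherwise.

Consider the functions
$$\Psi_{1,i}=Y_i-\sqrt n,\qquad \Psi_2=B-K_3n^{10/9},\qquad \Psi_3=M-K_4\sqrt{\rho_+},\qquad \Psi_4=c_0\sqrt{\rho_-}-M .$$
We omit $\Psi_4$ if the initial state is relaxing. Let $\sigma$ be the first time at which one of the following conditions fails.

**(E1)** $W^J<n^3$.

**(E2)** Since time $0$, there have been fewer than $K_1T$ births of the $Z_i^\pm$, and fewer than $K_2nT$ births of $B$ and $C$ together. Conversions $M\to B$ count as births.

**(E3)** Each of the functions $\Psi$ satisfies $\Psi(t)<(\Psi(0)-n^{9/10}t)_++n^{1/4}$.

Put $\tau=\min(\sigma,T)$. Up to time $\tau$ the state stays in a finite set, so Dynkin's formula applies without further conditions.

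Take $h$ so small that $K_1h\le1$ and $K_2h\le1$. For $t<\tau$, the conditions give
$$N\le Kn,\qquad C\le2n^2,\qquad B\le2n^{6/5},\qquad M\le2n^{10/9},\qquad N+C\le3\rho_+,\tag{11}$$
$$|D(t)-D(0)|\le K_1hn,\qquad |S(t)-S(0)|\le3K_2hn^2 .\tag{12}$$
For the last bound, note that the number of decays of $B$ is at most $B(0)$ plus the number of its births. By (10) and (11), the total rate of jumps of $S$ is at most $Kn^{6/5}$.

We have $\Psi(0)\le n^{6/5}<n^{9/10}t_0$ for each $\Psi$. Hence, for $t_0\le t<\tau$,
$$Y_i\le2\sqrt n,\qquad B\le Kn^{10/9},\qquad M\le K\sqrt{\rho_+}\le Kn.\tag{13}$$
If the initial state is not relaxing, then also
$$M\ge c\sqrt{\rho_-}\qquad(t_0\le t<\tau).\tag{14}$$

In the credit-rich case, (12) gives $S(t)\ge K_2hn^2$. In the credit-poor case, $C(0)\le n^2/4$ for small $h$, so $|D(0)|\ge n/\sqrt{2\kappa}$. Then (12) and (13) give
$$|D(t)|\ge\frac{n}{2\sqrt\kappa}\quad(t<\tau),\qquad M(t)\le K\sqrt h\,n\quad(t_0\le t<\tau).\tag{15}$$
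In both cases,
$$N+C\ge c\rho_-\qquad(t<\tau),\tag{16}$$
where $c$ depends only on $\kappa$.

#### Step 2. Early stopping is unlikely

We show that $\mathbb P(\sigma\le T)=o(1)$. Each estimate uses only that the conditions hold before $\tau$.

*Condition (E1).* By (A1), $\mathbb E[W^J(X(\tau))]\le n^2+KT$. So this condition fails at $\tau$ with probability $O(1/n)$.

*Condition (E3).* Each $\Psi$ has upward jumps of size at most $1$, and its total jump rate before $\tau$ is at most $n^{10}$. We claim that, before $\tau$,
$$e^{-\Psi}\mathcal Le^{\Psi}=\sum_{\text{reactions}}(\text{rate})\,(e^{\Delta\Psi}-1)\le-n^{9/10}\qquad\text{whenever }\Psi\ge0.\tag{17}$$

- For $\Psi_{1,i}$, the upward rate is at most $Kn^{1/20}$ and the downward rate is at least $\eta n$.
- For $\Psi_2$, the upward rate is at most $Kn^{10/9}$ and the downward rate is at least $k_2K_3n^{10/9}$. Choose $K_3$ large.
- For $\Psi_3$, births of $M$ have rate at most $3k_3\rho_+$, and the reaction $2M\to M$ has rate at least $k_4K_4^2\rho_+/2$. Changes in $\sqrt{\rho_+}$ contribute $O(n^{6/5}n^{-3/5})$. Choose $K_4$ large.
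- For $\Psi_4$, births of $M$ have rate at least $c\rho_-$ by (16). Removals of $M$ have rate at most $k_4c_0^2\rho_-+k_5c_0\sqrt{\rho_-}$. Changes in $\sqrt{\rho_-}$ contribute $O(n^{6/5}n^{-1/2})$. Choose $c_0$ small.

In each case the sum is at most $-cn$, which proves (17). These choices do not depend on $K_1$ or $K_2$.

Now consider the process
$$\exp\{\Psi(t)-(\Psi(0)-n^{9/10}t)_+\}.$$
It starts at a value at most $1$. Its drift is nonpositive when $\Psi\ge0$, by (17), and is at most $2n^{10}$ when $\Psi<0$. Its mean at $\tau$ is thus at most $3n^{11}$. By Markov's inequality, the condition on $\Psi$ fails at $\tau$ with probability at most $3n^{11}\exp(-n^{1/4})$.

*Condition (E2).* By (6) and (10), $\int_0^\tau w\,dt$ is at most $n^{1/20}+KT$ plus a centered variable of variance at most $n^{1/20}T$. Hence
$$\mathbb E\int_0^\tau w\,dt\le KT,\qquad\text{and}\qquad \int_0^\tau w\,dt\le KT\ \text{ with probability }1-o(1).\tag{18}$$
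Also, $\int_0^\tau M\,dt\le KnT$ by (11) and (13). The compensators of the two counts in (E2) are therefore at most $KT$ and $KnT$, with probability $1-o(1)$. The differences between the counts and their compensators have variances at most $KT$ and $KnT$. Chebyshev's inequality finishes the step, once $K_1$ and $K_2$ are large enough.

#### Step 3. Tumbles are few

**Lemma 7.** *For a credit-poor initial state, the expected number of tumbles in $(t_0\wedge\tau,\tau]$ is at most $2|\mathcal A|$.*

*Proof.* By (7), choose a mode $a_*$ with $D(0)\cdot v_{a_*}\le-cn$. Each tumble selects $a_*$ with probability $1/|\mathcal A|$. It suffices to show that a tumble into $a_*$ is followed by no further tumble up to $\tau$, with conditional probability at least $1/2$.

Let such a tumble occur at time $s\in(t_0,\tau)$, and let $s'$ be the time of the next tumble. We work conditionally on the history up to $s$. Define
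$$\widetilde S=S-\kappa D(0)\cdot\chi_{a_*}(X)-K_5(h+\varepsilon)n\,Q(X).$$
On $[s,s'\wedge\tau)$, equations (8), (12) and (15) give
$$\mathcal LS\ge-\kappa D(0)\cdot e-K(h+\varepsilon)nw-K\sqrt h\,n .$$
Take $K_5$ large enough to cancel the term in $w$, using (6). Then (5) yields
$$\mathcal L\widetilde S\ge-\kappa D(0)\cdot v_{a_*}-K(\sqrt h+\varepsilon)n\ge2c_1'n$$
for some constant $c_1'>0$, provided that $h$ and $\varepsilon$ are small.

By (10), $|\widetilde S-S|\le Kn^{21/20}$. The martingale part of $\widetilde S$ has predictable quadratic variation growing at rate at most $Kn^{41/20}$.

We use the following maximal inequality. If a martingale $\mathcal M$ starts at zero and $d\langle\mathcal M\rangle\le q\,du$, then
$$\mathbb P\big(|\mathcal M(u)|\ge\alpha_0+\alpha_1u\text{ for some }u\big)\le\frac{4q}{\alpha_0\alpha_1}.$$
Indeed, the martingale $\mathcal M'=\int d\mathcal M/(\alpha_0+\alpha_1u)$ has second moment at most $q/(\alpha_0\alpha_1)$. Integration by parts gives $|\mathcal M(u)|\le2(\alpha_0+\alpha_1u)\sup|\mathcal M'|$, and Doob's inequality applies.

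Take $\alpha_0=n^{6/5}$ and $\alpha_1=c_1'n$. Since $S(s)\ge-2n^{6/5}$, we obtain, with probability $1-O(n^{-3/20})$,
$$S(t)\ge c_1'n(t-s)-4n^{6/5}\qquad\text{for all }t\in[s,s'\wedge\tau).\tag{19}$$

Let $s''$ be the first time at which the inequality in (19) fails, and put $\vartheta=s'\wedge s''\wedge\tau$. By (14), on $[s,\vartheta)$ we have $M(t)\ge\ell(t-s)$, where
$$\ell(u)=c\sqrt{n+(c_1'nu-4n^{6/5})_+}\,.$$
The function $\ell$ is deterministic and nondecreasing. The drift of $I(t)/\ell(t-s)$ is therefore at most $k_6/\ell(t-s)-k_7I(t)$. Since $I(s)=0$,
$$k_7\,\mathbb E\int_s^\vartheta I\,dt\le k_6\int_0^T\frac{du}{\ell(u)}\le K\big(n^{-3/10}+\sqrt h\big).$$
Tumbles have intensity $k_8|\mathcal A|I$. Together with (19), this gives
$$\mathbb P(s'\le\tau)\le K\sqrt h+o(1)\le\tfrac12$$
for small $h$ and large $n$. ∎

The selector can avoid tumbling only if the timer is large. The next lemma makes this precise.

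**Lemma 8.** *For a credit-rich or credit-poor initial state,*
$$\mathbb E\int_{t_0\wedge\tau}^\tau\frac{dt}{\sqrt{\rho_+}}\le K.\tag{20}$$

*Proof.* In the credit-rich case the integral is at most $T/\sqrt{K_2hn^2}\le K$.

In the credit-poor case put $f=\rho_+^{-1/2}$. A jump of $S$ changes $f$ by at most $n^{-9/5}$, so $|\mathcal Lf|\le1$. No reaction changes both $I$ and $S$. Hence
$$\mathcal L(If)=k_6(1-I)f-(k_7M+k_8|\mathcal A|)If+I\mathcal Lf .$$
By (13), $Mf\le K$ on $[t_0,\tau)$. It follows that $k_6f\le\mathcal L(If)+KI$ there. Integrating and using $0\le If\le1$, we get
$$k_6\,\mathbb E\int_{t_0\wedge\tau}^\tau f\,dt\le1+K\,\mathbb E\int_{t_0\wedge\tau}^\tau I\,dt .$$
The last expectation is the expected number of tumbles divided by $k_8|\mathcal A|$. Lemma 7 completes the proof. ∎

#### Step 4. Conclusion of the drift estimate

*Terminal terms.* For every kind of initial state,
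$$\mathbb E[\Theta(\tau)+B(\tau)]=o(n^2).\tag{21}$$
To see this, consider first the terms involving $Y_i$, $B$ and $M$. On $\{\sigma>T\}$ they are $O(n^{50/27})$, by (13). On $\{\sigma\le T\}$ they are $O(n^2)$, by (11), and this event has probability $o(1)$.

For $W^J$, use (4) on $\{\sigma>T\}$. On $\{\sigma\le T\}$, use the Cauchy–Schwarz inequality and the bound $\mathbb E[W^{2J}(X(\tau))]\le n^4+KT$.

*Relaxing states.* By (E2), $U(\tau)\le U(0)+Khn^2$. Thus
$$\mathbb E[V(\xi(\tau))]\le\big(\tfrac12+Kh+o(1)\big)n^2\le\tfrac34n^2 .$$

*The gain in the other two cases.* Step 2 gives $\mathbb E[\tau-t_0\wedge\tau]\ge T/2$. The Cauchy–Schwarz inequality and (20) then give
$$\mathbb E\int_{t_0\wedge\tau}^\tau\sqrt{\rho_+}\,dt\ge cT^2.$$
Since $\sqrt{\rho_-}\ge\sqrt{\rho_+}-n^{3/5}$, inequality (14) implies
$$\mathbb E\int_0^\tau M\,dt\ge ch^2n^2-o(n^2).\tag{22}$$

*The loss in the other two cases.* We split $\int_0^\tau B\,dt$ into three parts.

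- The times before $t_0$ contribute at most $2n^{6/5}t_0=o(n^2)$.
- At later times with $S\le n$, we have $\rho_+\le2n^{6/5}$, so $B\le Kn^{9/5}/\sqrt{\rho_+}$. By (20), these times contribute $O(n^{9/5})$ in expectation.
- When $S>n$, we have $B\le BC/n$. The quantity $k_1\mathbb E\int_0^\tau BC\,dt$ is the expected number of annihilations of $B$ with $C$, which is at most $B(0)+K_2nT+1$. These times contribute $O(n)$.

Therefore
$$\mathbb E\int_0^\tau B\,dt=o(n^2).\tag{23}$$

Now integrate (9), using (11), (18), (22) and (23):
$$\mathbb E[\Phi(\tau)]-\Phi(0)\le\big(K\varepsilon h-ch^2+o(1)\big)n^2 .$$
Take $\varepsilon$ to be a sufficiently small multiple of $h$. We have $V=1+\Phi+B+\Theta$ and $\Phi(0)\le n^2$. Together with (21), this gives $\mathbb E[V(\xi(\tau))]\le(1-c_*)n^2$ for some $c_*>0$ and all large $n$. Proposition 6 is proved. ∎

### S3. Proof of Theorem 1

*Return to a finite set.* Let $\mathcal F=\{V<n_0^2\}$. Apply Proposition 6 repeatedly, restarting at each stopping time, until the state at such a time lies in $\mathcal F$. A round that starts with value $V$ lasts at most $\sqrt V\le V$ and reduces $V$ by at least $c_*V$ in expectation. Summing over the rounds shows that their number is almost surely finite. It also shows that the expected hitting time of $\mathcal F$ from $\xi$ is at most $V(\xi)/c_*$.

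*An accessible state.* Fix a mode $a_\circ$ and a state $x_\circ$ as in (A2). Let $\xi_\circ$ have network state $x_\circ$, selector $G_{a_\circ}$, and no other controller molecules. We show that $\xi_\circ$ can be reached from every state.

The mode can always be changed by two selector reactions, without changing any other count. For each $i$, condition (3) and $r_i>0$ give a mode $a$ with $\bar y_i(a)>0$. By (A2), a state with $y_i>0$ can therefore be reached from anywhere.

Now fire reactions in the following order.

1. Create one $Z_1^+$, and use it to make enough $B$ to annihilate all of $C$.
2. Convert all of $M$ to $B$, and degrade all of $B$.
3. For each $i$, move the network to a state with $y_i>0$. Equalize $Z_i^+$ and $Z_i^-$ by births, and annihilate them.
4. Tumble into $a_\circ$, and move the network to $x_\circ$.

Each of these reactions has positive propensity when it is used.

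*Ergodicity.* The set $\mathcal F$ is finite, each state has finitely many successors, and $\mathcal F$ is reached from every state in finite expected time. Since $\xi_\circ$ is accessible from each state of $\mathcal F$, it too is reached from every state in finite expected time. In particular it is positive recurrent. The convergence theorem for countable-state chains gives Objective 1. The uniform bounds (4), for all $j$, then give Objective 2.

*Set-points.* Start the chain in its stationary distribution $\pi$. Then
$$D_i(t)-D_i(0)=\int_0^t\big(\mu_i-\theta_iy_i(X(s))\big)\,ds+\mathcal M_i(t),$$
where $\mathcal M_i$ is a martingale with variance $O(t)$. Divide by $t$ and let $t\to\infty$. The left side tends to zero in probability, by stationarity. The ergodic theorem gives $\mathbb E_\pi[y_i]=\mu_i/\theta_i$. Objective 3 follows from Objective 1 and (4). ∎

### S4. Proofs of the remaining results

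**Theorem 2.** The matrix $F$ is Hurwitz and has nonnegative off-diagonal entries. So there is a positive vector $\omega$ for which $\omega^{\mathsf T}F$ has negative entries. After rescaling $\omega$, this gives (1), because the propensities are affine. Thus (A1) holds.

If the zeroth-order reactions are suppressed, the mean tends to zero. The origin can therefore be reached from every state using first-order reactions only, which gives (A2).

The steady-state response is affine in $u$, so the convex hull of the on/off responses is $\mathcal R$. Theorem 1 gives the first assertion.

For the second assertion, note that $\mathbb E[X(t)]$ is bounded under any control with values in the box. Averaging its differential equation over $[0,t]$ gives
$$\frac1t\int_0^t\mathbb E[y(X(s))]\,ds=-HF^{-1}\Big(f_0+P\,\frac1t\int_0^t\mathbb E[u(s)]\,ds\Big)+o(1).$$
Since $\mathcal R$ is compact, any limit of $\mathbb E[y(X(t))]$ lies in $\mathcal R$. ∎

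**Theorem 3.** Consider any stationary closed loop. Put $\hat u(x)=\mathbb E[u\mid X=x]$, choosing an arbitrary admissible value at states of probability zero. For finitely supported $f$, stationarity and affinity in $u$ give
$$0=\mathbb E[L^uf(X)]=\mathbb E[L^{\hat u(X)}f(X)].$$
The law of $X$ thus solves the stationary master equation under the feedback law $\hat u$. That chain does not explode, by (A1), so the solution is a stationary distribution. It is the only one, by (A2).

Every point of $\mathcal R$ is therefore the steady-state response of a feedback law. Choose a simplex with vertices in $\mathcal R$ and with $r$ in its interior. The corresponding $p+1$ laws satisfy (A1), (A2) and (3). ∎

**Openness of (3).** Uniformity in (A1) makes the distributions $\pi_a$ tight and the outputs uniformly integrable. As the parameters converge, every limit of these distributions solves the limiting stationary master equation. By uniqueness, $\bar y(a)$ is continuous in the parameters. Interior points of the convex hull of finitely many vectors remain interior under small changes of those vectors. ∎

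**Proposition 4.** The network is stable by the argument for Theorem 2. Its steady-state responses are the points $(m_j,m_j^2+\beta m_j)$, which lie on a convex parabola.

At abscissa $m$, the lower boundary of their convex hull exceeds $m^2+\beta m$ by $(m-m_j)(m_{j+1}-m)$. The upper boundary exceeds it by $m(m_s-m)$. The hypothesis says that $(m,\sigma^2+m^2-m)$ lies strictly between these boundaries. Theorem 1 applies. ∎

**Proposition 5.** Suppose that such a deterministic controller exists. At $\gamma=1$, the equilibrium for $\mathcal N_+$ has the form $(1,r,z_*)$, with $u=1$. This point is also an equilibrium for $\mathcal N_-$. By global attraction, it is the equilibrium in property 1 for both networks.

The two Jacobians $\mathcal J_\pm$ differ only in their second rows, which are $(r,-1,0,\dots,0)$ and $(-r,-2,0,\dots,0)$. The cofactors $\Delta_1,\Delta_2$ of the first two entries of this row are therefore common to both.

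Differentiating the equilibrium equations in $\gamma$ gives
$$\frac{dx_2}{d\gamma}=r\,(\mathcal J_\pm^{-1})_{22}=\frac{r\Delta_2}{\det\mathcal J_\pm}.$$
Property 2 forces $\Delta_2=0$, so $\det\mathcal J_\pm=\pm r\Delta_1$. This is impossible, because real Hurwitz matrices of the same size have nonzero determinants of the same sign.

Both stochastic networks are stable. For $\mathcal N_-$, note that $X_1+X_2\to X_1$ does not increase a linear $W$. The responses of $\mathcal N_+$ are $0$ and $r\bar u/\gamma$. Those of $\mathcal N_-$ are $2r/\gamma$ and
$$2r\int_0^\infty e^{-\gamma t}\,\mathbb E\exp\Big(-\int_0^tX_1(s)\,ds\Big)\,dt,$$
where $X_1$ is the stationary immigration–death process of mean $\bar u$. By dominated convergence, this expression tends to zero as $\bar u\to\infty$, uniformly for $\gamma$ near $1$. Hence (3) holds for both networks. ∎
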